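\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Fc{\mathcal{F}}
\def\Nc{\mathcal{N}}
\def\eqlaw{\stackrel{\mathcal{L}}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Multiplicative Chaos and Beta Ensembles: a short proof]{A short proof that Gaussian Multiplicative Chaos and Beta Ensembles match on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chhaibi and Najnudel proved that, for $\gamma=\sqrt{2/\beta}\leq 1$, the Gaussian Multiplicative Chaos on the circle is an explicit random multiple of the measure whose Verblunsky coefficients are those of the Circular Beta Ensemble. We give a short proof of their theorem. Its difficult step is an exchange of two limits, which we obtain by rotating all but finitely many Verblunsky coefficients by a common phase and averaging over that phase. The error term is bounded by the mass that the chaos gives to small arcs, so it vanishes because the chaos has no atoms. The underlying Gaussian field is identified by an integration by parts due to Li, which we include. The resulting proof needs no random matrix theory, no change of measure and no asymptotic analysis of the Szeg\H{o} recursion near the circle.
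\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{itemize}
\item $\D$ is the open unit disc and $m$ is the uniform probability measure on $\partial\D$. The integral of $g$ against a measure $\nu$ is written $\nu(g)$.
\item The symbol $\eqlaw$ stands for equality in distribution.
\item Throughout, $\gamma=\sqrt{2/\beta}$ and $\beta_j=\frac{\beta}{2}(j+1)=(j+1)/\gamma^2$.
\end{itemize}

\section{Introduction}

The theorem of Chhaibi and Najnudel \cite{CN} compares two random measures on the circle, one defined through orthogonal polynomials and the other through a Gaussian field. We first introduce them. The classical facts (O1), (O2) and (G1)--(G3) listed along the way are all that we take from the literature, apart from textbook analysis and probability.

\subsection{Orthogonal polynomials and Verblunsky coefficients}
Let $(\alpha_j)_{j\geq0}$ be a sequence in $\D$, and set $\rho_j^2=1-|\alpha_j|^2$. Starting from $\Phi_0=\Phi_0^*=1$, the Szeg\H{o} recursion
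\begin{equation}\label{eq:szego}
\Phi_{j+1}=z\Phi_j-\overline{\alpha_j}\,\Phi_j^*,
\qquad
\Phi_{j+1}^*=\Phi_j^*-\alpha_j\,z\Phi_j
\end{equation}
defines polynomials such that $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ and $\Phi_n^*(0)=1$. The following can be found in \cite[Sections 1.5 and 1.7]{Sim}.
\begin{itemize}
\item[(O1)] $\Phi_n^*$ has no zero in $\overline{\D}$, and $Q_n:=z\Phi_n/\Phi_n^*$ is a finite Blaschke product. In particular $|Q_n|=1$ on $\partial\D$ and $|Q_n(z)|\leq|z|$ in $\D$.
\item[(O2)] There is a unique probability measure $\mu$ on $\partial\D$ whose monic orthogonal polynomials are the $\Phi_n$. It depends continuously on its \emph{Verblunsky coefficients} $(\alpha_j)_{j\geq0}$, for coordinatewise and weak convergence. It is the weak limit of the Bernstein--Szeg\H{o} probability measures
\[
\mu_n:=\Big(\prod_{j<n}\rho_j^2\Big)\,|\Phi_n^*|^{-2}\,m .
\]
\end{itemize}

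\subsection{The measure attached to the Circular Beta Ensemble}
From now on the $\alpha_j$ are independent, and $\alpha_j$ has density
\begin{equation}\label{eq:density}
\frac{\beta_j}{\pi}\,(1-|\alpha|^2)^{\beta_j-1}
\end{equation}
on $\D$. Equivalently, $\alpha_j$ is rotationally invariant and $|\alpha_j|^2$ has the law $\mathrm{Beta}(1,\beta_j)$. We write $\mu^\beta$ for the random measure given by (O2), and $\Fc_n$ for the $\sigma$-algebra generated by $\alpha_0,\dots,\alpha_{n-1}$.

By a theorem of Killip and Nenciu \cite{KN}, if $\eta$ is independent and uniform on $\partial\D$, the zeros of $\Phi_{n-1}^*-\eta z\Phi_{n-1}$ form a Circular Beta Ensemble ($C\beta E$) with $n$ points. This explains the interest of $\mu^\beta$, but we shall not use it.

\subsection{The chaos on the circle}
Let $(\Nc_k)_{k\geq1}$ be independent standard complex Gaussian variables, so that $\E|\Nc_k|^2=1$. For $z\in\D$ and $r<1$, put
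\begin{equation}\label{eq:gmc}
G(z)=2\Re\sum_{k\geq1}\frac{\Nc_k}{\sqrt k}\,z^k,
\qquad
GMC_r^\gamma(d\zeta)=(1-r^2)^{\gamma^2}e^{\gamma G(r\zeta)}\,m(d\zeta).
\end{equation}
The density of $GMC_r^\gamma$ has expectation $1$ at each point.
\begin{itemize}
\item[(G1)] For $\gamma<1$, there is a random finite measure $GMC^\gamma$ such that, for every smooth $g$, $GMC_r^\gamma(g)\to GMC^\gamma(g)$ in $L^1$ as $r\to1$. See \cite{Ber}.
\item[(G2)] For $\gamma<1$, the measure $GMC^\gamma$ almost surely has no atoms. This is due to Kahane \cite{Kah}; see \cite[Theorem 2.6]{RV} and the comment following it.
\item[(G3)] As $\gamma\uparrow1$, the measures $GMC^\gamma/(1-\gamma)$ converge weakly, in probability \cite[Section 4.1]{APS}. The limit is the critical chaos $GMC^1$, with the same definition and normalization as in \cite{CN}.
\end{itemize}

\section{Main result and earlier proofs}

We prove the following statement, which is \cite[Theorem 2.1]{CN}.

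\begin{thm}[Main Theorem]\label{thm:main}
Let $\beta\geq2$, and define
\[
C_0:=
\begin{cases}
\displaystyle\prod_{j\geq0}\rho_j^{-2}\Big(1-\frac1{\beta_j}\Big) & \text{if }\beta>2,\\[3ex]
\displaystyle 2\rho_0^{-2}\prod_{j\geq1}\rho_j^{-2}\Big(1-\frac1{\beta_j}\Big) & \text{if }\beta=2.
\end{cases}
\]
The product converges almost surely to a positive limit, and
\[
C_0\,\mu^\beta\eqlaw GMC^\gamma,\qquad \gamma=\sqrt{2/\beta}.
\]
In particular, the total mass of $GMC^\gamma$ is distributed as $C_0$, and $GMC^\gamma$ divided by its total mass is distributed as $\mu^\beta$.
\end{thm}

\begin{proof}[Outline of the proof]
Inside the disc, $\Phi_n^*$ converges to a function $\Phi_\infty^*$ with $|\Phi_\infty^*|^{-2}=e^{\gamma G}$. Both measures therefore come from $|\Phi_n^*(r\zeta)|^{-2}m(d\zeta)$, with the limits $n\to\infty$ and $r\to1$ taken in opposite orders. To compare them, we fix $n$ and write
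\[
\Phi_\infty^*=\Phi_n^*\,U\,(1-Q_nf),
\]
where $U$ and $f$ are independent of $\Fc_n$ and the phase of $f$ is uniform. Averaging over this phase turns $|1-Q_nf|^{-2}$ into $(1-|Q_nf|^2)^{-1}$. If $|Q_n|$ could be replaced by $r$ here, the conditional expectation of the chaos given $\Fc_n$ would be a deterministic multiple of $|\Phi_n^*|^{-2}m$, and the theorem would follow by letting $n\to\infty$. A second average over the same phase bounds the cost of this replacement by the mass that $GMC_r^\gamma$ puts near a single point. That mass tends to zero by (G2).
\end{proof}

\subsection{Earlier proofs}
The plan of conditioning on $\Fc_n$ and then letting $n\to\infty$ comes from \cite{CN}, as does the passage from $\beta>2$ to $\beta=2$. There, the limits are exchanged by tilting the law of the $\alpha_j$, finding a diffusion limit for $|Q_j(r)|^2$ when $j$ is of order $1/(1-r)$, and analysing the entrance law of this singular diffusion.

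The simplest earlier proof that we know of is due to Lambert and Najnudel \cite{LN}, who exchange the limits by an elementary martingale argument. Our Proposition \ref{prop:cond} is the case of the exponent $-2$ in \cite[Proposition 4]{LN}. Their method covers all subcritical powers of $|\Phi_n^*|$, and it is the starting point of the work \cite{LNPZ} on critical powers. It relies on the rate of decay of the $\alpha_j$; see \cite[Remark 3]{LN}.

The new part of the present paper is Section \ref{sec:average}. It is specific to the exponent $-2$, for which the Poisson kernel appears. In return, once the limit $\Phi_\infty^*$ is identified, it uses only the independence and the rotational invariance of the $\alpha_j$. No moment or tail bound on them is needed, and the $Q_j$ with $j>n$ never appear.

\subsection{Other sources}
Both \cite{CN} and \cite{LN} deduce that $\log\Phi_\infty^*$ is Gaussian from the Killip--Nenciu theorem and the central limit theorem for traces of the $C\beta E$ \cite{JM}. Li \cite{Li} recently gave a direct proof, which combines Stein's method with the Poisson brackets of Cantero and Simon \cite{CS} (see also \cite{Nen}). Section \ref{sec:field} is a compact version of that argument, and we claim no novelty for it.

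The tools of Section \ref{sec:average} are classical in spectral theory. Rotating Verblunsky coefficients by a common phase gives the Aleksandrov measures, and integrating over the phase is known as spectral averaging \cite[Sections 3.2 and 10.2]{Sim}. The function $f$ is the $n$-th Schur iterate of $\mu^\beta$, and the product $Q_nf$ is the one in Khrushchev's formula \cite{Khr}. We prove the little that we need about these objects.

\subsection{Plan of the paper}
Section \ref{sec:field} constructs the field $G$ from the $\alpha_j$. Section \ref{sec:average} computes the conditional expectation of the chaos given $\Fc_n$. Section \ref{sec:end} deduces the Main Theorem.

\section{The Gaussian field inside the disc}\label{sec:field}

In this section $\beta>0$ is arbitrary. By (O1), we can expand
\[
\log\Phi_n^*(z)=\sum_{k\geq1}L_{k,n}z^k,
\qquad
Q_n(z)=\sum_{k\geq1}q_{k,n}z^k
\]
in $\D$. The coefficients are polynomials in the $\alpha_j$ and $\overline{\alpha_j}$, $j<n$. We set $q_{k,n}=0$ for $k\leq0$.

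\begin{proposition}\label{prop:field}
Almost surely, $\Phi_n^*$ converges locally uniformly in $\D$ to
\[
\Phi_\infty^*(z)=\exp\Big(-\gamma\sum_{k\geq1}\frac{\Nc_k}{\sqrt k}\,z^k\Big),
\]
where the $\Nc_k$ are functions of $(\alpha_j)_{j\geq0}$ and are independent standard complex Gaussian variables.
\end{proposition}

The proof uses two identities for the Ablowitz--Ladik bracket
\[
\{F,H\}:=\sum_j\rho_j^2\big(\partial_{\alpha_j}F\,\partial_{\overline{\alpha_j}}H-\partial_{\overline{\alpha_j}}F\,\partial_{\alpha_j}H\big),
\]
defined for smooth functions of finitely many $\alpha_j$. This bracket is antisymmetric and obeys the chain rule in each argument.

\begin{lemma}\label{lem:bracket}
For $k,l\geq1$, we have $\{L_{l,n},L_{k,n}\}=\{\overline{L_{l,n}},\overline{L_{k,n}}\}=0$ and
\[
\{L_{l,n},\overline{L_{k,n}}\}=\delta_{kl}-\sum_{p\geq0}q_{l-p,n}\,\overline{q_{k-p,n}} .
\]
\end{lemma}

\begin{proof}
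Let $z\neq w$ be complex numbers. Write $P,S$ for the values of $\Phi_n,\Phi_n^*$ at $z$, and $\tilde P,\tilde S$ for their values at $w$. Set $W=(P\tilde S-S\tilde P)/(z-w)$. We claim that
\begin{equation}\label{eq:CS}
\{S,\tilde S\}=\{P,\tilde P\}=0,\qquad \{S,\tilde P\}=zW,\qquad \{P,\tilde S\}=-wW .
\end{equation}
The last identity follows from the preceding one by exchanging $z$ and $w$. For $n=0$ all the terms vanish. Assume \eqref{eq:CS} at rank $n$, and mark the quantities of rank $n+1$ by a subscript $+$. By \eqref{eq:szego},
\[
W_+=\rho_n^2\,\frac{zP\tilde S-wS\tilde P}{z-w}=\rho_n^2\,(wW+P\tilde S),
\]
and
\begin{align*}
\{S_+,\tilde S_+\}&=-\alpha_nw\{S,\tilde P\}-\alpha_nz\{P,\tilde S\}=0,\\
\{P_+,\tilde P_+\}&=-\overline{\alpha_n}z\{P,\tilde S\}-\overline{\alpha_n}w\{S,\tilde P\}=0,\\
\{S_+,\tilde P_+\}&=w\{S,\tilde P\}+|\alpha_n|^2z\{P,\tilde S\}+\rho_n^2zP\tilde S=zW_+ .
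\end{align*}
This proves \eqref{eq:CS}.

Now apply the formula for $\{S,\tilde P\}$ with $1/\bar w$ in place of $w$. Since $\bar w^n\Phi_n(1/\bar w)=\overline{\Phi_n^*(w)}$ and $\bar w^n\Phi_n^*(1/\bar w)=\overline{\Phi_n(w)}$, we get, for $z,w\in\D$,
\[
\big\{\log\Phi_n^*(z),\overline{\log\Phi_n^*(w)}\big\}=\frac{z\bar w-Q_n(z)\overline{Q_n(w)}}{1-z\bar w}.
\]
Moreover $\{\log\Phi_n^*(z),\log\Phi_n^*(w)\}=0$. Extracting Taylor coefficients, and using $\{\overline F,\overline H\}=-\overline{\{F,H\}}$, gives the lemma.
\end{proof}

\begin{lemma}\label{lem:ibp}
If $F$ is a smooth function of $(\alpha_0,\dots,\alpha_{n-1})\in\C^n$, then
\[
\E\big[F\,\overline{L_{k,n}}\big]=\frac{\gamma^2}{k}\,\E\big[\{F,\overline{L_{k,n}}\}\big].
\]
\end{lemma}

\begin{proof}
Let $H=\overline{L_{k,n}}$. The $j$-th term of $\{F,H\}$ equals
\[
\rho_j^2\,\partial_{\alpha_j}\big(F\,\partial_{\overline{\alpha_j}}H\big)-\rho_j^2\,\partial_{\overline{\alpha_j}}\big(F\,\partial_{\alpha_j}H\big).
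\]
The product of $\rho_j^2$ with the density \eqref{eq:density} is a multiple of $(1-|\alpha_j|^2)^{\beta_j}$, which vanishes on $\partial\D$. Integration by parts therefore gives
\[
\E\big[\{F,H\}\big]=\frac1{\gamma^2}\,\E\Big[F\sum_{j<n}(j+1)\big(\overline{\alpha_j}\,\partial_{\overline{\alpha_j}}-\alpha_j\,\partial_{\alpha_j}\big)H\Big].
\]
By induction on \eqref{eq:szego}, replacing each $\alpha_j$ by $e^{i(j+1)s}\alpha_j$ turns $\Phi_n(z)$ into $e^{-ins}\Phi_n(e^{is}z)$ and $\Phi_n^*(z)$ into $\Phi_n^*(e^{is}z)$. It thus multiplies $H$ by $e^{-iks}$. Differentiating at $s=0$ shows that the sum above equals $kH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
We have $\log\Phi_{n+1}^*=\log\Phi_n^*+\log(1-\alpha_nQ_n)$, and $\alpha_n$ is rotationally invariant and independent of $\Fc_n$. Hence $(L_{k,n})_{n\geq0}$ is a martingale for each $k$. The two lemmas, with $F=L_{k,n}$, give $\E|L_{k,n}|^2\leq\gamma^2/k$. So $L_{k,n}$ converges to a limit $L_k$, almost surely and in $L^2$. By Doob's inequality, $\sum_kr^k\sup_n|L_{k,n}|$ has finite expectation for every $r<1$. Therefore, almost surely, $\log\Phi_n^*(z)\to\sum_kL_kz^k$ locally uniformly in $\D$.

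Next, \eqref{eq:szego} gives $Q_{n+1}-zQ_n=\alpha_nQ_nQ_{n+1}-\overline{\alpha_n}z$. Cauchy's estimates then yield $|q_{k,n+1}-q_{k-1,n}|\leq2|\alpha_n|$. As $q_{0,n}=0$ and $\E|\alpha_n|^2=1/(1+\beta_n)\to0$, induction on $k$ shows that $q_{k,n}\to0$ in $L^2$. By Lemma \ref{lem:bracket}, $\{L_{l,n},\overline{L_{k,n}}\}\to\delta_{kl}$ in $L^1$.

Fix $u_1,\dots,u_K\in\C$. Let $X_n=2\Re\sum_{l\leq K}u_lL_{l,n}$, let $X$ be its limit, and set $\chi(s)=\E[e^{isX}]$ for $s\in\R$. By Lemma \ref{lem:bracket},
\[
\{e^{isX_n},\overline{L_{k,n}}\}=is\,e^{isX_n}\sum_{l\leq K}u_l\,\{L_{l,n},\overline{L_{k,n}}\}.
\]
Apply Lemma \ref{lem:ibp} to $F=e^{isX_n}$ and let $n\to\infty$. For $k\leq K$ we obtain
\[
\E\big[e^{isX}\,\overline{L_k}\big]=is\,\frac{\gamma^2}{k}\,u_k\,\chi(s),
\qquad
\E\big[e^{isX}L_k\big]=is\,\frac{\gamma^2}{k}\,\overline{u_k}\,\chi(s),
\]
the second identity being the conjugate of the first at $-s$. Hence $\chi'(s)=-sv\chi(s)$ with $v=2\gamma^2\sum_{k\leq K}|u_k|^2/k$, and $X$ is a centered Gaussian variable with variance $v$. Since the $u_k$ are arbitrary, the variables $\Nc_k:=-\sqrt k\,L_k/\gamma$ are independent standard complex Gaussians.
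\end{proof}

\section{Averaging over a phase}\label{sec:average}

Let $\beta>2$. We build the field $G$ of \eqref{eq:gmc} from the variables $\Nc_k$ of Proposition \ref{prop:field}, so that $e^{\gamma G}=|\Phi_\infty^*|^{-2}$, and we abbreviate
\[
\nu_r(d\zeta):=GMC_r^\gamma(d\zeta)=\frac{(1-r^2)^{\gamma^2}}{|\Phi_\infty^*(r\zeta)|^2}\,m(d\zeta),
\qquad
\nu:=GMC^\gamma .
\]
These measures are functions of $(\alpha_j)_{j\geq0}$. We fix $n\geq0$ and write $\E_n$ for $\E[\,\cdot\,|\Fc_n]$, that is, for integration over $(\alpha_j)_{j\geq n}$.

\begin{proposition}\label{prop:cond}
There is a deterministic constant $c_n$ such that, for every smooth $g$, almost surely,
\[
\E_n[\nu(g)]=c_n\int g\,|\Phi_n^*|^{-2}\,dm .
\]
\end{proposition}

We need two lemmas. The first one separates the coefficients of index less than $n$ from the others.

\begin{lemma}\label{lem:factor}
There are random holomorphic functions $U$ and $f$ on $\D$, depending only on $(\alpha_j)_{j\geq n}$, such that almost surely $|f|\leq1$ and
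\[
\Phi_\infty^*=\Phi_n^*\,U\,(1-Q_nf).
\]
For all $\lambda,\zeta\in\partial\D$, the pair $\big(U(\zeta\,\cdot),\lambda f(\zeta\,\cdot)\big)$ has the same law as $(U,f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:szego}, the matrix
\[
T_j(z)=\begin{pmatrix}z&-\overline{\alpha_j}z\\-\alpha_j&1\end{pmatrix}
\]
sends the column vector $(z\Phi_j,\Phi_j^*)$ to $(z\Phi_{j+1},\Phi_{j+1}^*)$. For $N>n$, let $(-V_N,U_N)$ be the second row of $T_{N-1}\cdots T_n$. Then
\[
\Phi_N^*=U_N\,\Phi_n^*-V_N\,z\Phi_n .
\]
Since $|y-\alpha_jx|^2-|x-\overline{\alpha_j}y|^2=\rho_j^2(|y|^2-|x|^2)$, the matrix $T_j(z)$ maps the cone $\{(x,y):|x|<|y|\}$ into itself when $z\in\D$. Thus $U_N-xV_N\neq0$ whenever $|x|<1$, and so $|V_N|\leq|U_N|$ in $\D$.

Replace $\alpha_j$ by $\lambda\zeta^{j-n}\alpha_j$ for all $j\geq n$. This preserves the law of the sequence. It changes $T_j(z)$ into $D_{j+1}^{-1}T_j(\zeta z)D_j$, where $D_j=\operatorname{diag}(\lambda\zeta^{j-n},1)$, and hence it acts by
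\begin{equation}\label{eq:sym}
\big(U_N(z),V_N(z)\big)\longmapsto\big(U_N(\zeta z),\lambda V_N(\zeta z)\big).
\end{equation}
Taking $\zeta=1$ and $\lambda=\pm1$, Proposition \ref{prop:field} shows that both sequences $U_N\Phi_n^*\mp V_Nz\Phi_n$ almost surely converge locally uniformly in $\D$. The same then holds for $U_N$ and $V_N$: for $V_N$, apply the maximum principle on circles that avoid the zeros of $z\Phi_n$. The limits satisfy $|V|\leq|U|$ and $\Phi_\infty^*=U\Phi_n^*-Vz\Phi_n$. As $\Phi_\infty^*$ has no zero, neither has $U$. We take $f=V/U$, and the invariance in law follows from \eqref{eq:sym}.
\end{proof}

The second lemma expresses the absence of atoms.

\begin{lemma}\label{lem:atoms}
As $r\to1$, the random variable
\[
\Delta_r:=\sup_{\xi\in\partial\D}\int\frac{(1-r^2)^2}{|\xi-r\zeta|^2}\,\nu_r(d\zeta)
\]
tends to $0$ in $L^1$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Choose finitely many smooth functions $0\leq g_i\leq1$, each supported in an arc of length $4\delta$, such that every arc of length $2\delta$ lies in one of the sets $\{g_i=1\}$. The integrand is always at most $4$. Outside the arc of length $2\delta$ centered at $\xi$, it is at most a deterministic $\varepsilon_r$ which tends to $0$. Hence $\Delta_r\leq4\max_i\nu_r(g_i)+\varepsilon_r\nu_r(1)$, and (G1) gives
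\[
\limsup_{r\to1}\E[\Delta_r]\leq4\,\E\Big[\max_i\nu(g_i)\Big]\leq4\,\E\Big[\sup_I\nu(I)\Big],
\]
where $I$ ranges over arcs of length $4\delta$. By (G2), the supremum tends to $0$ almost surely as $\delta\to0$. It is dominated by $\nu(1)$, which is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
All functions are evaluated at $z=r\zeta$. Set
\[
h=Q_nf,\qquad Y=\frac{(1-r^2)^{\gamma^2}}{|\Phi_n^*U|^2}.
\]
Then $|h|\leq r$, and the density of $\nu_r$ at $\zeta$ is $Y/|1-h|^2$.

\medskip\noindent\emph{Step 1: two averages.}
By Parseval's identity,
\[
\int\frac{m(d\lambda)}{|1-\lambda h|^2}=\frac1{1-|h|^2},
\qquad
\int\frac{m(d\lambda)}{|1-\lambda h|^4}=\frac{1+|h|^2}{(1-|h|^2)^3}.
\]
Given $\Fc_n$, the pair $(Y,\lambda h)$ has the same law as $(Y,h)$ for every $\lambda\in\partial\D$, by Lemma \ref{lem:factor}. Therefore
\begin{align}
\E_n\Big[\frac{Y}{1-|h|^2}\Big]&=\E_n\Big[\frac{Y}{|1-h|^2}\Big],\label{eq:av1}\\
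\E_n\Big[\frac{Y}{(1-|h|^2)^2}\Big]&\leq\E_n\Big[\frac{1-|h|^2}{|1-h|^2}\cdot\frac{Y}{|1-h|^2}\Big].\label{eq:av2}
\end{align}

\medskip\noindent\emph{Step 2: replacing $|Q_n|$ by $r$.}
The pair $(U,f)$ is independent of $\Fc_n$, and the law of $(U(r\zeta),f(r\zeta))$ does not depend on $\zeta$. Hence
\begin{equation}\label{eq:frozen}
\E_n\Big[\frac{Y}{1-r^2|f|^2}\Big]=\frac{c_{n,r}}{|\Phi_n^*(r\zeta)|^2},
\end{equation}
where $c_{n,r}$ is deterministic and does not depend on $\zeta$. It is finite because $Y$ is at most four times the density of $\nu_r$.

Since $Q_n$ is Lipschitz on $\overline\D$ and has modulus one on $\partial\D$, the $\Fc_n$-measurable variable
\[
\kappa:=\sup_{z\in\D}\frac{1-|Q_n(z)|^2}{1-|z|^2}
\]
is finite. Let $a=1-r^2|f|^2$ and $b=1-|h|^2$. We have $a\geq1-r^2$ and
\[
0\leq b-a=(r^2-|Q_n|^2)\,|f|^2\leq(\kappa-1)(1-r^2).
\]
In particular $b\leq\kappa a$, and so
\[
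0\leq\frac1a-\frac1b=\frac{b-a}{ab}\leq\kappa^2\,\frac{1-r^2}{b^2}.
\]
Multiply by $Y$ and apply $\E_n$. By \eqref{eq:av1}, \eqref{eq:av2} and \eqref{eq:frozen},
\begin{equation}\label{eq:key}
0\leq\frac{c_{n,r}}{|\Phi_n^*|^2}-\E_n\Big[\frac{Y}{|1-h|^2}\Big]
\leq\kappa^2\,\E_n\Big[(1-r^2)\,\frac{1-|h|^2}{|1-h|^2}\cdot\frac{Y}{|1-h|^2}\Big].
\end{equation}

\medskip\noindent\emph{Step 3: the error vanishes.}
The function $\frac{1-|h|^2}{|1-h|^2}=\Re\frac{1+h}{1-h}$ is positive and harmonic in $\D$, and equals $1$ at the origin. By Herglotz's theorem, it is the Poisson integral of a probability measure $\sigma$ on $\partial\D$. Whatever $\sigma$ is, we have
\[
\int(1-r^2)\,\frac{1-|h(r\zeta)|^2}{|1-h(r\zeta)|^2}\,\nu_r(d\zeta)
=\iint\frac{(1-r^2)^2}{|\xi-r\zeta|^2}\,\nu_r(d\zeta)\,\sigma(d\xi)\leq\Delta_r .
\]
Integrating \eqref{eq:key} against $g(\zeta)\,m(d\zeta)$ now gives
\[
\bigg|\,c_{n,r}\int\frac{g(\zeta)}{|\Phi_n^*(r\zeta)|^2}\,m(d\zeta)-\E_n[\nu_r(g)]\,\bigg|
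\leq\kappa^2\,\|g\|_\infty\,\E_n[\Delta_r].
\]
Let $r\to1$. The right-hand side tends to $0$ in probability by Lemma \ref{lem:atoms}. By (G1), $\E_n[\nu_r(g)]\to\E_n[\nu(g)]$ in $L^1$. By (O1), the integral tends to $\int g\,|\Phi_n^*|^{-2}dm$. For $g=1$ this last limit is positive, so the numbers $c_{n,r}$ converge to a finite limit $c_n$. The proposition follows.
\end{proof}

\section{End of the proof of the Main Theorem}\label{sec:end}

\subsection{The product $C_0$}
By \eqref{eq:density}, the variables $E_j:=-\beta_j\log\rho_j^2$ are independent standard exponentials. The series $\Sigma:=\sum_{j\geq0}(E_j-1)/(j+1)$ converges almost surely, since its terms are independent and centered, with summable variances. The function
\[
A(\gamma):=e^{\gamma^2}\prod_{j\geq1}\Big(1-\frac{\gamma^2}{j+1}\Big)e^{\gamma^2/(j+1)}
\]
is positive and continuous on $(0,1]$. As $\rho_j^{-2}=e^{\gamma^2E_j/(j+1)}$, the product defining $C_0$ converges almost surely, and
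\begin{equation}\label{eq:C0}
C_0=
\begin{cases}
(1-\gamma^2)\,A(\gamma)\,e^{\gamma^2\Sigma}&\text{if }\beta>2,\\
2\,A(1)\,e^{\Sigma}&\text{if }\beta=2.
\end{cases}
\end{equation}

\subsection{The subcritical phase}
Let $\beta>2$. With the probability measures $\mu_n$ of (O2), Proposition \ref{prop:cond} reads
\[
\E_n[\nu(g)]=c_n\Big(\prod_{j<n}\rho_j^{-2}\Big)\,\mu_n(g).
\]
Take $g=1$ and then expectations. Since $\E[\nu(1)]=1$ and $\E[\rho_j^{-2}]=(1-1/\beta_j)^{-1}$, we find $c_n=\prod_{j<n}(1-1/\beta_j)$.

Now let $n\to\infty$. The right-hand side tends almost surely to $C_0\,\mu^\beta(g)$, by (O2). The left-hand side tends almost surely to $\nu(g)$, because $\nu(g)$ is an integrable function of $(\alpha_j)_{j\geq0}$. Letting $g$ range over the trigonometric monomials, we conclude that almost surely
\[
C_0\,\mu^\beta=\nu=GMC^\gamma .
\]

\subsection{The critical phase}
Couple all values of $\beta$ by setting $\alpha_j=\omega_j(1-e^{-E_j/\beta_j})^{1/2}$, where the $E_j$ are standard exponentials, the $\omega_j$ are uniform on $\partial\D$, and all these variables are independent. Let $\beta\downarrow2$, so that $\gamma\uparrow1$. Each $\alpha_j$ is continuous in $\beta$, so by (O2), $\mu^\beta$ converges weakly to its value at $\beta=2$. By \eqref{eq:C0},
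\[
\frac{C_0}{1-\gamma}=(1+\gamma)\,A(\gamma)\,e^{\gamma^2\Sigma}\longrightarrow2\,A(1)\,e^\Sigma,
\]
which is the value of $C_0$ at $\beta=2$. For $\beta>2$ we have proved that
\[
\frac{C_0\,\mu^\beta}{1-\gamma}\eqlaw\frac{GMC^\gamma}{1-\gamma},
\]
and by (G3) the right-hand side converges in law to $GMC^1$. Passing to the limit gives the theorem for $\beta=2$. \qed

\end{document}
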